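\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\title[Simple groups without proper abnormal subgroups]{Simple groups without proper abnormal subgroups, by gluing polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Corson's theorem on infinite simple groups without proper abnormal subgroups, in both its countable and its uncountable form. Obraztsov's embedding theorem, and the graded small cancellation theory behind it, are replaced by one operation: gluing a regular polygon to a nonpositively curved $2$-complex along copies of a geodesic.
\end{abstract}

\maketitle

\section{Introduction}

A subgroup $K$ of a group $G$ is called \emph{abnormal} when each $g \in G$ lies in the subgroup generated by $K$ and $g^{-1}Kg$. Problem 19.74 of the Kourovka Notebook \cite{KhMaz}, posed by Revin, asks for an infinite simple group whose only abnormal subgroup is the group itself. Corson \cite{Cor} solved the problem in the following strong form.

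\begin{theorem}\label{main}
For each $\kappa \in \{\aleph_0, \aleph_1\}$ there is a group $H$ of cardinality $\kappa$ such that
\begin{enumerate}
\item $H$ is simple;
\item $H$ is torsion-free;
\item no subgroup of $H$ is maximal;
\item no proper subgroup of $H$ is abnormal; and
\item all proper subgroups of $H$ are countable.
\end{enumerate}
\end{theorem}

Uncountable groups satisfying (1), (3) and (5) were first built by Shelah \cite{Sh}. Corson, adapting a construction of Obraztsov \cite{Ob0} (see also \cite[\S 35]{Ol}), obtains $H$ as the union of a chain in which every proper subgroup is bounded. The successor steps of his chain come from an embedding theorem of Obraztsov \cite{Ob}, which rests on Ol'shanskii's theory of graded diagrams \cite{Ol}. Almost all of the difficulty lies in that theorem.

We keep Corson's chain argument, in a slightly shorter form, and prove the required embedding directly. The only outside results needed are textbook facts about CAT(0) complexes \cite{BH}, chiefly the Cartan--Hadamard theorem for complexes of groups. Given a subgroup $A$, elements $a, c \in A$ with $a \neq 1$, and an element $b$ outside $A$, we impose a relation
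\[
c = a^{n_1}(ba^{n_2}b^{-1})a^{n_3}(ba^{n_4}b^{-1}) \cdots a^{n_{k-1}}(ba^{n_k}b^{-1})
\]
by attaching a regular $k$-gon whose sides all run along a geodesic representing $b$. Gluing along a geodesic creates no positive curvature, however much the geodesic overlaps itself or earlier relators. Thus no estimate on pieces is needed, and only the $k$ vertices of the polygon require care.

Imposing relations of this shape one at a time is a standard device, as in \cite{Ol} and \cite{Osin}. The idea of controlling an infinite sequence of quotients by attaching discs along geodesics in nonpositively curved orbispaces is Gromov's, who used it to produce torsion groups (\cite[\S 4.5]{Gr}, see also \cite{GH}). Nonpositively curved complexes of groups are applied to small cancellation quotients in \cite{Mar}.

Section \ref{background} contains the geometric background and the embedding lemma, and Theorem \ref{main} is deduced in Section \ref{construction}.

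\section{Background and an embedding lemma}\label{background}

Fix a nontrivial torsion-free group $A$. Let $Y$ be a finite connected complex obtained from a metric graph by attaching convex Euclidean polygons along closed edge paths, preserving lengths. Every point on the boundary of a polygon which is sent to a vertex counts as a \emph{corner}, so the angles of corners lie in $(0, \pi]$. Fix a vertex $v$, and put $A_v = A$ and $A_x = \{1\}$ for all other vertices $x$. A \emph{word} is an expression $g_0e_1g_1 \cdots e_mg_m$, where $e_1 \cdots e_m$ is an edge path through vertices $x_0, \dots, x_m$ and $g_i \in A_{x_i}$. We call $Y$ an \emph{$A$-complex} if each corner, at a vertex $x$ say, has been labelled by an element of $A_x$, so that the boundary of each oriented polygon reads a cyclic word.

To define the group of $Y$, wedge its $1$-skeleton at $v$ with a connected complex $Z_A$ having fundamental group $A$, and attach a disc along each boundary word. Call the result $Z$ and let $G(Y) = \pi_1(Z, v)$. Words from $v$ to $v$ represent elements of $G(Y)$, and attaching one more polygon to $Y$ adds its boundary word as a relator. In the universal cover of $Z$, collapse each component of the preimage of $Z_A$ to a point. This gives a piecewise Euclidean complex $X$, the \emph{development}, on which $G(Y)$ acts by isometries with quotient $Y$. The base vertex $o$ of $X$ is stabilized by exactly the image of $A$, and the action is free away from the orbit of $o$. Each edge path from $o$ to $go$ is spelled by a word representing $g$.

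The \emph{link} $L_x$ of a vertex $x$ of $Y$ is the following finite graph. Its vertices are the oriented edges starting at $x$. Each corner at $x$ which reads $ege'$ gives an \emph{arc} from $e^{-1}$ to $e'$, whose length is the angle of the corner and whose label is $g$ (or $g^{-1}$ when traversed backwards). The label of a path is the product of the labels of its arcs. The labels define a covering graph $\widetilde{L}_x$, with vertices $(h, p)$ for $h \in A_x$ and $p$ a vertex of $L_x$, in which the arc above lifts to arcs from $(h, e^{-1})$ to $(hg, e')$. If $A$ embeds in $G(Y)$, then $\widetilde{L}_x$ is the link in $X$ of each vertex over $x$.

A \emph{circuit} is a nonempty closed path which, read cyclically, never backtracks. Say that $Y$ is \emph{nonpositively curved} if in every link $L_x$ each circuit with label $1$ has length at least $2\pi$. Equivalently, no $\widetilde{L}_x$ contains a circle of length less than $2\pi$.

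We may subdivide $Y$ by subdividing edges and cutting polygons along chords. When a corner is cut in two, one part keeps the label and the other is labelled $1$; corners at new vertices are labelled $1$. This changes neither $G(Y)$ nor the metric space $X$. It also preserves nonpositive curvature, since cutting along a chord only subdivides arcs, and the link of a vertex inserted in an edge consists of arcs of length $\pi$ joining two distinct points.

The following is a special case of \cite[Theorem III.$\mathcal{C}$.4.17]{BH}, with the link condition in the form \cite[II.5.6]{BH}.

\begin{proposition}\label{CH}
If the $A$-complex $Y$ is nonpositively curved, then $A$ embeds in $G(Y)$ and the development $X$ is a complete CAT(0) space.
\end{proposition}

The cited theorem says that a nonpositively curved complex of groups is developable, with CAT(0) simply connected development. To translate, subdivide $Y$ until it is the barycentric subdivision of a simplicial complex having $v$ as a vertex. Place $A$ at $v$ and the trivial group at every other simplex, and use the labels of the corners at $v$ as twisting elements. The compatibility conditions are vacuous. The resulting complex of groups has fundamental group $G(Y)$ and development $X$, and the links in its local developments are the graphs $\widetilde{L}_x$.

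We use two more standard facts about $X$ in this situation. First, a geodesic segment in $X$ consists of finitely many straight segments, each in a cell, and wherever it passes through a vertex its incoming and outgoing directions are at distance at least $\pi$ in the link \cite[Chapters I.5, I.7]{BH}. Second, every finite group of isometries of $X$ fixes a point \cite[II.2.8]{BH}. As point stabilizers are trivial or conjugate to $A$, it follows that $G(Y)$ is torsion-free.

The next lemma is the main step.

\begin{lemma}\label{polygon}
Let $Y$ be a nonpositively curved $A$-complex, and let $a \in A \setminus \{1\}$, $b \in G(Y) \setminus A$ and $c \in A$. Then there are $d \in \langle a, bab^{-1} \rangle$ and a nonpositively curved $A$-complex $Y'$ such that $G(Y')$ is the quotient of $G(Y)$ by the relation $c = d$.
\end{lemma}

\begin{proof}
The geodesic from $o$ to $bo \neq o$ in $X$ projects to finitely many straight segments in $Y$. After subdividing $Y$ along them, the geodesic is an edge path. Hence $b$ is represented by a word $u\sigma w$, where $u, w \in A$ and
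\[
\sigma = e_1g_1e_2 \cdots g_{m-1}e_m, \qquad m \geq 1,
\]
and where for $0 < i < m$
\begin{enumerate}
\item[$(\dagger)$] every path in a link from $e_i^{-1}$ to $e_{i+1}$ with label $g_i$ has length at least $\pi$.
\end{enumerate}

Let $\delta > 0$ be a lower bound for the angles in the subdivided complex $Y$. Choose an even $k$ so large that the angle $\theta = \pi - 2\pi/k$ of a regular $k$-gon satisfies
\[
3\theta \geq 2\pi \qquad \text{and} \qquad 2\theta + \delta \geq 2\pi.
\]
Let $S \subseteq A$ consist of $1$, the elements $g_i^{\pm 1}$, and the labels of all paths of length less than $2\pi$ in $L_v$. Then $S$ is finite and closed under inverses. Since $\langle a \rangle$ is infinite, we can successively choose
\[
z_1 \in u^{-1}c^{-1}\langle a \rangle u, \qquad z_j \in w\langle a \rangle w^{-1} \ (j \text{ even}), \qquad z_j \in u^{-1}\langle a \rangle u \ (j > 1 \text{ odd})
\]
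for $j \leq k$, all outside $S$ and with $z_j \neq z_l^{\pm 1}$ for $l < j$. As $A$ is torsion-free, the $2k$ elements $z_j^{\pm 1}$ are distinct.

Form $Y'$ by attaching to $Y$ a regular $k$-gon, each side of which is as long as $\sigma$, with boundary word
\[
z_1 \, \sigma \, z_2 \, \sigma^{-1} \, z_3 \, \sigma \, z_4 \, \sigma^{-1} \cdots z_{k-1} \, \sigma \, z_k \, \sigma^{-1}.
\]
Substituting $\sigma = u^{-1}bw^{-1}$ shows that this word represents $u^{-1}c^{-1}du$ for some $d \in \langle a, bab^{-1} \rangle$. So $G(Y')$ is as required, and it remains to check the curvature.

The polygon adds two kinds of arcs to the links. There are \emph{flat} arcs of length $\pi$, each joining some $e_i^{-1}$ to $e_{i+1}$ with label $g_i$. There are also $k$ \emph{sharp} arcs of length $\theta$ in $L_v$, with labels $z_1, \dots, z_k$. Let $C$ be a circuit with label $1$ in a link of $Y'$, and suppose that it traverses new arcs $n$ times. We show that $C$ has length at least $2\pi$.

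If $n = 0$, this holds because $Y$ is nonpositively curved. If $n \geq 3$, the length is at least $3\theta \geq 2\pi$.

If $n = 1$, the rest of $C$, traversed backwards, is a (possibly empty) path in a link of $Y$ with the same endpoints and label as the new arc. If the new arc is flat, this path has length at least $\pi$ by $(\dagger)$. If it is sharp, this path has length at least $2\pi$ since $z_j^{\pm 1} \notin S$. Either way $C$ is long enough.

Finally let $n = 2$. If $C$ contains an old arc, its length is at least $2\theta + \delta \geq 2\pi$, and if it consists of two flat arcs, its length is $2\pi$. Otherwise $C$ consists of a sharp arc, with label $z_j^{\pm 1}$, and one further new arc, which must have label $z_j^{\mp 1}$. The only new arc with that label is the first one reversed. Then $C$ backtracks, which is impossible.
\end{proof}

Iterating gives the embedding which takes the place of \cite[Lemma 3]{Cor}.

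\begin{lemma}\label{embedding}
Every nontrivial countable torsion-free group $A$ is a subgroup of a countable torsion-free group $B$ such that
\begin{enumerate}
\item[$(*)_1$] $A$ lies in the kernel of a surjective homomorphism $B \to \mathbb{Z}$; and
\item[$(*)_2$] $A \leq \langle a, bab^{-1} \rangle$ whenever $a \in A \setminus \{1\}$ and $b \in B \setminus A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_0$ be a single loop $t$ at $v$, with no polygons. It is nonpositively curved, and its group is $F = A * \langle t \rangle$. Enumerate $(A \setminus \{1\}) \times F \times A$ as $(a_n, b_n, c_n)_{n \geq 0}$ and put $N_0 = \{1\}$.

Suppose that $Y_n$ is a nonpositively curved $A$-complex with $G(Y_n) = F/N_n$. If $b_n \in AN_n$, let $Y_{n+1} = Y_n$ and $N_{n+1} = N_n$. Otherwise Lemma \ref{polygon} supplies an element $d_n \in \langle a_n, b_na_nb_n^{-1} \rangle \leq F$ and a nonpositively curved $A$-complex $Y_{n+1}$ with group $F/N_{n+1}$, where $N_{n+1}$ is the normal closure of $N_n \cup \{c_n^{-1}d_n\}$.

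Let $B = F/\bigcup_n N_n$. Each $F/N_n$ is torsion-free and $A$ embeds in it, so the same is true of $B$. The homomorphism $F \to \mathbb{Z}$ which kills $A$ and sends $t$ to $1$ kills every $c_n^{-1}d_n$, and this gives $(*)_1$. For $(*)_2$, let $c \in A$ and choose $n$ such that $a_n = a$, $c_n = c$, and $b_n$ maps to $b$. Since $b \notin A$ we have $b_n \notin AN_n$. Thus the relation $c_n = d_n$ was imposed, and $c \in \langle a, bab^{-1} \rangle$ in $B$.
\end{proof}

\section{Construction and verification}\label{construction}

Define torsion-free groups $H_\alpha$ for $\alpha \leq \omega_1$, countable when $\alpha < \omega_1$, as follows. Start with $H_0 = \mathbb{Z}$, let $H_{\alpha + 1}$ be a group $B$ given by Lemma \ref{embedding} for $A = H_\alpha$, and take unions at limit ordinals. By $(*)_1$ the chain is strictly increasing. Let $\lambda$ be $\omega$ if $\kappa = \aleph_0$ and $\omega_1$ if $\kappa = \aleph_1$, and put $H = H_\lambda$. Then $H$ is torsion-free and $|H| = \kappa$.

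\begin{lemma}\label{bounded}
Each proper subgroup of $H$ is contained in $H_\gamma$ for some $\gamma < \lambda$.
\end{lemma}

\begin{proof}
Let $K \leq H$ be contained in no such $H_\gamma$, and fix $a \in K \setminus \{1\}$. Given any $\gamma < \lambda$ with $a \in H_\gamma$, pick $b \in K \setminus H_\gamma$. Then $b \in H_{\alpha + 1} \setminus H_\alpha$ for some $\alpha \geq \gamma$, and $(*)_2$ gives $H_\gamma \leq H_\alpha \leq \langle a, b \rangle \leq K$. Hence $K = H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have already noted (2). Let $K$ be a proper subgroup of $H$, and use Lemma \ref{bounded} to choose $\gamma < \lambda$ with $K \leq H_\gamma$. Then $K$ is countable, and it is not maximal because $K \leq H_\gamma < H_{\gamma + 1} < H$. This proves (5) and (3).

By $(*)_1$ there are a homomorphism $\varphi: H_{\gamma + 1} \to \mathbb{Z}$ killing $H_\gamma$ and an element $t \in H_{\gamma + 1}$ with $\varphi(t) = 1$. The kernel of $\varphi$ contains $K$ and $t^{-1}Kt$ but not $t$. So $K$ is not abnormal, which proves (4).

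For (1), suppose that $K$ is normal and contains some $a \neq 1$. Pick $b \in H_{\gamma + 2} \setminus H_{\gamma + 1}$. By $(*)_2$ we get $H_{\gamma + 1} \leq \langle a, bab^{-1} \rangle \leq K \leq H_\gamma$, a contradiction.
\end{proof}

\begin{remark}
A simple locally nilpotent group has prime order \cite[Chapter 12]{Rob}, so $H$ is not locally nilpotent. We therefore also recover Corson's negative answer to the question, recorded in \cite{KRV}, of whether groups without proper abnormal subgroups must be locally nilpotent.
\end{remark}

\end{document}
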